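\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Persistence of Mesoscopic Structure in Cooperative Emission from a Disordered System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the cooperative emission of $N\gg1$ classical oscillators that fill a sample of fixed size and have random frequencies in a band of half-width $\Omega$. The existing scaling theory predicts that the subradiant peaks merge at large $N$: their width, in units of the spacing $\Omega/N$, should grow as $N^{3/5}$, and the relative amplitude of the mesoscopic structure should decay as $N^{-3/10}$. We prove that in the same model, with the dipole--dipole interactions omitted, neither occurs. The amplitude observed with a resolution of order $\Omega/N$ stays {\em between two positive constants}, and the typical width stays below a constant times $\Omega/N$. Both bounds are uniform in $N$ and in the radiative lifetime, although the number of strongly coupled decay channels diverges. We also find the mean width in closed form. For randomly oriented dipoles in a sphere of radius $R$, it oscillates with $N$ between $\sqrt6\,k_0R$ and $(3/\pi)\ln N/\ln\ln N$ spacings, where $k_0$ is the wave number of light.
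\end{abstract}
\maketitle

\section{Introduction}

Oscillators that share a volume of size $L$ smaller than the wavelength $\lambda_0$ do not radiate independently. As Dicke showed \cite{dicke}, one superposition of $N$ identical oscillators decays $N$ times faster than the rate $1/\tau$ of a single one, while the others are nearly dark. A spread $\Omega$ in the frequencies lifts the degeneracy of the dark modes. The emission spectrum then acquires a fine structure, specific to each realization of the disorder.

This structure was predicted by Shahbazyan, Raikh, and Vardeny \cite{srv}. They wrote the width of the subradiant peaks as $(\Omega/N)\Phi$ and estimated $\Phi$ in terms of the parameter $\kappa\sim\Omega\tau\lambda_0^2/NL^2$. With decreasing $\kappa$ they found first $\Phi\sim\kappa L^2/\lambda_0^2$, then $\Phi\sim1/\kappa$, and finally a regime of ``weak mesoscopics,''
\begin{equation}
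\Phi\sim\kappa^{-3/5},\qquad \delta I/I\sim\kappa^{3/10}\qquad(\kappa\ll1),
\label{old}
\end{equation}
where $\delta I/I$ is the relative amplitude of the structure. Equation (\ref{old}) was obtained by dividing the sample into small cells, each with its own eigenmodes. Since $\kappa\propto1/N$, it describes the ultimate fate of any given sample as $N$ grows.

Related problems have since been studied in two limits. In the first, the frequencies are random but the number of decay channels is fixed. Each strongly coupled channel then produces one broad mode and narrows the others \cite{sz}. The mean width is known for both chaotic and uncorrelated levels \cite{ms,gorin,jung,fs}, and the dark states of a disordered ensemble in a single-mode cavity have been examined theoretically \cite{temnov,dubail} and experimentally \cite{mazhorin}. In the second limit, all channels are kept but the frequencies are equal. The collective modes of a spherical cloud are then classified by multipoles \cite{svid,prasad,angelone}.

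Neither limit decides whether Eq.~(\ref{old}) is correct. At fixed $\Omega$, $\tau$, and $L$, the number of strongly coupled multipoles grows without bound as $N\to\infty$. In chaotic scattering, a growing number of open channels is known to suppress the fluctuations of the time delay \cite{lehmann,fs}, which is the counterpart of the emission spectrum. Does the fine structure disappear here as well? How wide is a typical peak? What is the function $\Phi$?

We answer these questions for the model in which Eq.~(\ref{old}) was obtained. The amplitude $\delta I/I$ does not tend to zero [Eq.~(\ref{amp})], and the typical width is at most of order $\Omega/N$ [Eq.~(\ref{typ})]. Thus {\em there is no regime of weak mesoscopics}. The reason is that a free radiation field cannot be concentrated in a small interior cell. An oscillator away from the surface therefore interacts with a bounded effective number of channels, however many are open. We also obtain the mean width for all $\kappa$, including numerical coefficients [Eq.~(\ref{Phi})]. To our knowledge, Eqs.~(\ref{amp}) and (\ref{typ}) have no earlier counterpart. Equation (\ref{Phi}) has the form suggested by the few-channel theory; what is new there is its proof for an unbounded number of channels, and its consequences.

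Section \ref{basic} defines the model, and Sec.~\ref{channels} establishes the required properties of the radiation channels. The amplitude, the typical width, and the mean width are treated in Secs.~\ref{amplitude}, \ref{typical}, and \ref{mean}. Section \ref{dipole} gives a weaker bound that survives arbitrary dipole--dipole interactions, and Sec.~\ref{concl} collects the results.

\section{The Basic Equations}
\label{basic}

Let oscillator $i$ have position ${\bf r}_i$, orientation ${\bf n}_i$, and frequency $\omega_i$, measured from the center of the band. For initial phases $\phi_i$, the amplitudes obey \cite{srv}
\begin{equation}
\sum_j({\cal H}-\omega)_{ij}v_j=-\frac i2e^{-i\phi_i},\qquad
{\cal H}_{ij}=\omega_i\delta_{ij}+\frac{\beta_{ij}}{\tau}+i\Gamma_{ij},
\end{equation}
and the emitted intensity is proportional to $v^\dagger\Gamma v$. The real symmetric matrix $\beta$ describes the dipole--dipole interactions. The radiative coupling is
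\begin{equation}
\Gamma_{ij}=\frac{3}{2\tau}\int\frac{d\hat{\bf k}}{4\pi}
\left[{\bf n}_i\cdot{\bf n}_j-({\bf n}_i\cdot\hat{\bf k})({\bf n}_j\cdot\hat{\bf k})\right]
e^{ik_0\hat{\bf k}\cdot({\bf r}_i-{\bf r}_j)},
\label{Gamma}
\end{equation}
with $k_0=2\pi/\lambda_0$. This is the mode sum of Ref.~\cite{srv}, which we use without expanding it in $L/\lambda_0$. As in the derivation of Eq.~(\ref{old}), we set $\beta=0$ until Sec.~\ref{dipole}.

Put $G=({\cal H}-\omega)^{-1}$. Averaging over the phases turns the intensity into ${\rm Tr}\,G^\dagger\Gamma G=-{\rm Im\,Tr}\,G$, up to a constant factor. A detector with a Lorentzian response of half-width $y$ therefore records
\begin{equation}
I_y(\omega)=-{\rm Im\,Tr}\,({\cal H}-\omega+iy)^{-1}
=\sum_k\frac{\gamma_k+y}{(\omega-\omega_k')^2+(\gamma_k+y)^2},
\label{Iy}
\end{equation}
where $\omega_k'+i\gamma_k$ are the eigenvalues of ${\cal H}$. We write $I(\omega)$ for the spectrum at $y=0$.

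The sample is a fixed convex body of volume $V>0$ and diameter $L$. The ratio $L/\lambda_0$ is arbitrary. The positions are uniform in the sample, the dipoles are either all parallel or isotropically distributed, and the frequencies are uniform in $(-\Omega,\Omega)$. All these random variables are independent. We let $N\to\infty$ and allow $\Omega\tau$ to depend on $N$ in any way, subject only to $\Omega\tau\ge N^{-p}$ for some fixed $p$. This includes the case of fixed $\Omega\tau$, in which $\kappa\propto1/N$.

Three averages will be used. Angular brackets denote the average over the coordinates $x=({\bf r},{\bf n})$ of one oscillator, ${\sf E}$ the average over realizations, and a bar the average over both realizations and $\omega\in(-\Omega,\Omega)$. Constants $C$ depend only on the sample and on $p$, and all terms $o(1)$ are uniform in $\Omega\tau$. In the derivations we set $\Omega=1$. We also define
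\begin{equation}
\bar I=\frac{\pi N}{2\Omega},\qquad \nu=\bar Iy,\qquad \Lambda=(\ln N)^6 .
\end{equation}
The quantity $\bar I$ will turn out to be the limiting mean intensity, and $\nu$ measures the resolution in units of the frequency spacing.

\section{Radiation Channels}
\label{channels}

\subsection{Local number of channels}

A transverse amplitude ${\bf u}(\hat{\bf k})$, with norm $\|u\|^2=\int|{\bf u}|^2d\hat{\bf k}/4\pi$, defines the free field
\begin{equation}
{\bf E}_u({\bf r})=\sqrt{\frac32}\int\frac{d\hat{\bf k}}{4\pi}\,{\bf u}(\hat{\bf k})\,e^{ik_0\hat{\bf k}\cdot{\bf r}}.
\label{field}
\end{equation}
Define the vector $w(x)$ in the space of amplitudes by $w(x)^\dagger u=\tau^{-1/2}{\bf n}\cdot{\bf E}_u({\bf r})$. Then $\Gamma_{ij}=w_i^\dagger w_j$, with $w_i=w(x_i)$.

The {\em channels} are the eigenvectors $u_a$ of the operator $\hat g=N\langle ww^\dagger\rangle$. Its nonzero eigenvalues are the coupling constants
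\begin{equation}
g_a=\frac{N\mu_a}{\Omega\tau},\qquad\sum_a\mu_a=1,
\label{ga}
\end{equation}
where the $\mu_a$ do not depend on $N$, $\Omega$, or $\tau$. The functions $f_a(x)=(N/g_a)^{1/2}w(x)^\dagger u_a$ are orthonormal with respect to $\langle\cdots\rangle$. We introduce the local number of open channels,
\begin{equation}
B_N(x)=\bar I\,w^\dagger\left(1+\frac\pi2\hat g\right)^{-1}w
=\sum_a\frac{\pi g_a}{2+\pi g_a}|f_a(x)|^2 .
\label{BN}
\end{equation}
Its average diverges as the coupling grows. At each point, however, it is bounded by
\begin{equation}
B(x)=\sum_a|f_a(x)|^2=\sup_u\frac{|{\bf n}\cdot{\bf E}_u({\bf r})|^2}{\langle|{\bf n}\cdot{\bf E}_u|^2\rangle},
\end{equation}
the diagonal of the Bergman kernel of free fields, which depends only on the geometry.

The function $B$ is finite inside the sample. Indeed, each component of ${\bf E}_u$ solves the Helmholtz equation. Its mean over a sphere of radius $\rho$ is therefore $j_0(k_0\rho)$ times its value at the center, where $j_l$ is the spherical Bessel function. Let $d$ be the distance from ${\bf r}$ to the surface. Applying the Cauchy--Schwarz inequality on each sphere with $\rho<d$, we get
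\begin{equation}
B(x)\le\frac{3V}{4\pi\int_0^d\rho^2j_0^2(k_0\rho)\,d\rho}\le\frac{C}{d^3}.
\label{Bbound}
\end{equation}
The factor 3 is needed only for isotropic dipoles. A surface layer of thickness $d$ has volume at most $Cd$. Hence
\begin{equation}
\langle1/B\rangle>0,\qquad\left\langle\frac{B}{B+\nu}\right\rangle\le C\nu^{-1/3}.
\label{Bav}
\end{equation}

\subsection{Sampling of the field by the oscillators}

We next show that sums over the oscillators can be replaced by averages, with a small {\em relative} error in every relevant channel. Estimates of this kind are familiar from least-squares approximation \cite{cohen,herremans}.

Let ${\bf P}$ be the Taylor polynomial of ${\bf E}_u$ of degree $l=\lceil\ln N\rceil$ about a point of the sample. The remainder is at most $\delta_l\|u\|$, where $\delta_l=\sqrt{3/2}\,(k_0L)^{l+1}/(l+1)!$ is smaller than any power of $1/N$. By Markov's inequality, a real polynomial of degree $l$ bounded by 1 on $[0,1]$ has derivative at most $2l^2$ there. Apply this along the segments that start at the maximum of $|{\bf P}|$ in the sample. It shows that $|{\bf P}|$ is at least half its maximum on a copy of the sample shrunk by the factor $4l^2$. Thus $\max|{\bf P}|^2\le256\,l^6\langle|{\bf P}|^2\rangle$, and the same holds for any fixed component of ${\bf P}$. For either distribution of orientations it follows that
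\[
|{\bf n}\cdot{\bf E}_u({\bf r})|^2\le C\Lambda\left(\langle|{\bf n}\cdot{\bf E}_u|^2\rangle+\delta_l^2\|u\|^2\right).
\]
Put $s_0=N^{-2}$. Since $N\delta_l^2/\tau\le s_0$ for large $N$, we obtain
\begin{equation}
w(x)^\dagger(s_0+\hat g)^{-1}w(x)\le\frac{C\Lambda}{N}\quad\mbox{for all }x.
\label{lev}
\end{equation}
In particular, $B_N\le C\Lambda$ and $\sum_ag_a/(s_0+g_a)\le C\Lambda$.

Now take independent, identically distributed weights $0\le c_j\le N^{1/10}$ that do not depend on the $x_j$, and put $\hat g_c=\sum_jc_jw_jw_j^\dagger$. The operator $(s_0+\hat g)^{-1/2}\hat g_c(s_0+\hat g)^{-1/2}$ is a sum of $N$ independent terms. By Eq.~(\ref{lev}), its variance in the Hilbert--Schmidt norm $\|\cdot\|_2$ is at most $C\Lambda^2N^{-4/5}$. Chebyshev's inequality then gives, with probability $1-o(1)$,
\begin{equation}
-N^{-1/3}(s_0+\hat g)\le\hat g_c-({\sf E}c)\,\hat g\le N^{-1/3}(s_0+\hat g).
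\label{sample}
\end{equation}
Omitting one oscillator from the sum only multiplies ${\sf E}c$ by $1-1/N$.

\subsection{Self-energy of an oscillator}

Set $\zeta_j=\omega_j-\omega+iy$. Eliminating all oscillators but one, we have
\begin{equation}
G_{ii}=\frac1{\zeta_i+i\sigma_i},\qquad\sigma_i=w_i^\dagger A^{-1}w_i,\qquad
A=1+i\sum_{j\ne i}\frac{w_jw_j^\dagger}{\zeta_j}.
\label{self}
\end{equation}
The self-energy $\sigma_i$ does not depend on $\omega_i$. It is analytic, with positive real part, when all $\zeta_j$ lie in the upper half-plane. We measure its size by
\begin{equation}
\psi_b(\sigma)={\rm Re}\,\frac{\sigma}{\sigma+b},\qquad b>0 .
\end{equation}
This function is harmonic for ${\rm Re}\,\sigma>0$ and satisfies $|\sigma/(\sigma+b)|^2\le\psi_b\le|\sigma/(\sigma+b)|\le1$.

The Hermitian part of $A$ is $A'=1+\sum_{j\ne i}c_jw_jw_j^\dagger$, with $c_j=y/|\zeta_j|^2$. For $v=A^{-1}w_i$ we have $\sigma_i=w_i^\dagger v$ and ${\rm Re}\,\sigma_i=v^\dagger A'v$. The Cauchy--Schwarz inequality gives ${\rm Re}(1/\sigma_i)\ge1/\rho_i$, where $\rho_i=w_i^\dagger A'^{-1}w_i$. Consequently $\psi_b(\sigma_i)\le\rho_i/(\rho_i+b)$.

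First take the coarse resolution $y=Y\equiv N^{-1/10}$. Then Eq.~(\ref{sample}) applies, and ${\sf E}c\to\pi/2$ uniformly for $|\omega|<1-\sqrt Y$. With probability $1-o(1)$ we therefore have $\rho_i\le[1+o(1)]B_N(x_i)/\bar I$.

To pass to a finer resolution we use analyticity, as in Ref.~\cite{aw}. The function $\psi_b(\sigma_i)$ is bounded and harmonic in $z=\omega-iy$. Its values at resolution $Y$ are the convolution of its values at $y<Y$ with a normalized Lorentzian of width $Y-y$. This convolution changes the average over the band by only $O(Y|\ln Y|)$. Hence, at fixed $x_i$,
\begin{equation}
\overline{\psi_b(\sigma_i)}\le\frac{B_N(x_i)}{B_N(x_i)+\bar Ib}+o(1),
\label{key}
\end{equation}
uniformly in $x_i$, $b>0$, and $0\le y\le Y$. Thus the self-energy of an interior oscillator is at most of order $B\Omega/N$, at any strength of the coupling.

\section{Amplitude of the Mesoscopic Structure}
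\label{amplitude}

In this section $\nu$ is fixed, and we estimate
\begin{equation}
(\delta I/I)^2\equiv\overline{(I_y/\bar I-1)^2}.
\end{equation}

\subsection{Mean spectrum and upper bound}

Write $I_y=\sum_iI_i$, with $I_i=-{\rm Im}\,G_{ii}$. As a function of $\omega_i$, the term $I_i$ is a Lorentzian of area $\pi$, center $\omega+{\rm Im}\,\sigma_i$, and half-width $y+{\rm Re}\,\sigma_i$. Its average over $\omega_i$ is $(\pi/2)(1-e_i)$, where $e_i\in[0,1]$ is the fraction of the area outside the band. Equation (\ref{key}) with $b=N^{-1/2}$ shows that $\sigma_i\to0$ in probability, so that $\overline{e_i}\to0$. Therefore
\begin{equation}
{\sf E}I_y(\omega)\le\bar I,\qquad\overline{I_y}=\bar I\,[1-o(1)],
\label{first}
\end{equation}
also for $y=0$.

For the second moment we adapt the argument used for the Wegner and Minami estimates \cite{wegner,cgk}. Let $I^{(i)}$ be the spectrum with oscillator $i$ removed, and put $\varphi(z)=z-i\sigma_i(z)$, so that $G_{ii}=1/(\omega_i-\varphi)$. Removing the oscillator divides $\det({\cal H}-z)$ by $\omega_i-\varphi$. Taking the logarithmic derivative gives $I_y=I^{(i)}-{\rm Im}(\varphi'G_{ii})$, whence
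\begin{equation}
\int_{-\infty}^\infty d\omega_i\,I_iI_y=\pi I^{(i)}+\frac{\pi\,{\rm Re}\,\varphi'}{2|{\rm Im}\,\varphi|}
\le\pi I^{(i)}+\frac{\pi}{2y}.
\end{equation}
The last step is the Schwarz--Pick inequality, which applies because $\varphi$ maps the lower half-plane into itself. The integrand is nonnegative, so the bound persists when $\omega_i$ is restricted to the band. Averaging and summing over $i$, we find
\begin{equation}
{\sf E}I_y^2(\omega)\le\bar I^2\left(1+\frac1{2\nu}\right).
\label{second}
\end{equation}

\subsection{Lower bound}

We correlate the spectrum with a trial function built from the bare frequencies,
\begin{equation}
T(\omega)=\sum_jT_j,\qquad T_j=\frac{b_j}{(\omega-\omega_j)^2+b_j^2}.
\end{equation}
Here $b_j=b(x_j)$, and $\bar Ib(x)$ lies between a positive constant and $O(\Lambda)$. The terms $T_j$ are independent, so that $\overline T=\bar I[1-o(1)]$ and
\begin{equation}
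\overline{(T/\bar I-1)^2}\le\left\langle\frac1{2\bar Ib}\right\rangle+o(1).
\label{TT}
\end{equation}

Split the product as $I_yT=\sum_iI_i(T-T_i)+\sum_iI_iT_i$. In the first sum, $T-T_i$ does not depend on $\omega_i$, so $I_i$ may be replaced by $(\pi/2)(1-e_i)$. Since $\overline{e_iT}\le(\overline{e_i}\,\overline{T^2})^{1/2}=o(\bar I)$, the average of this sum is $\bar I^2[1+o(1)]$. In the second sum, the integral over $\omega_i$ is a convolution of two Lorentzians:
\begin{equation}
\frac12\int_{-1}^1d\omega_i\,I_iT_i\ge\frac\pi2\left[\frac{1-\psi_{b_i+y}(\sigma_i)}{b_i+y}-\frac{e_i}{b_i}\right].
\end{equation}
Using Eqs.~(\ref{key}) and (\ref{first}), we obtain
\begin{equation}
\overline{(I_y/\bar I-1)(T/\bar I-1)}\ge\left\langle\frac1{\nu+\bar Ib+B_N}\right\rangle-o(1).
\label{IT}
\end{equation}

We now choose $\bar Ib=\nu+B_N$ and apply $X_1^2\ge2X_1X_2-X_2^2$ to the two factors in Eq.~(\ref{IT}). Together with Eqs.~(\ref{second}) and (\ref{TT}), this gives, for every $\nu>0$,
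\begin{equation}
\frac12\left\langle\frac1{\nu+B_N}\right\rangle-o(1)\le\left(\frac{\delta I}{I}\right)^2\le\frac1{2\nu}+o(1).
\label{amp}
\end{equation}
Since $B_N\le B$, the left side is bounded below by a positive number that is independent of $N$ and $\Omega\tau$. Hence {\em the mesoscopic structure is never washed out}. The estimate is made at a finite resolution, so it does not rely on rare, anomalously sharp peaks.

\subsection{Discussion of the bounds}

For weak coupling $B_N\simeq\bar I/\tau$, and the lower bound reduces to the shot noise of independent lines of width $y+1/\tau$. The upper bound is the shot noise of lines with no intrinsic width. By Eq.~(\ref{Bav}), the ratio of the two bounds is $1-O(\nu^{-1/3})$, whatever the coupling.

One can also identify the pattern itself. Let $T^{(0)}$ be the trial function with $b=y$. This is the spectrum that the detector would record from infinitely sharp lines at the bare frequencies. Equations (\ref{second}), (\ref{TT}), and (\ref{IT}) give
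\begin{equation}
\frac{\overline{(I_y-T^{(0)})^2}}{\bar I^2}\le\left\langle\frac{B}{\nu(2\nu+B)}\right\rangle+o(1)\le C\nu^{-4/3}+o(1).
\label{finger}
\end{equation}
For large $\nu$ this is small compared with $(\delta I/I)^2\simeq1/2\nu$. At a resolution of many spacings, the fine structure therefore reproduces that of the bare frequencies.

As an example, take parallel dipoles in a sphere of radius $R$. The partial-wave expansion gives $B\le\sum_l(2l+1)j_l^2(k_0r)/J_l$, where $J_l=\langle j_l^2(k_0r)\rangle$. For $k_0R\ll1$ and $t=r/R$ this sum equals, up to a factor $1+O(k_0^2R^2)$,
\begin{equation}
\sum_{l\ge0}\frac{(2l+1)(2l+3)}3\,t^{2l}=\frac{3+6t^2-t^4}{3(1-t^2)^3}.
\end{equation}
The weight $t^2(1-t^2)^3$ has integral $16/315$ on $[0,1]$, and the mean of the numerator with this weight is $648/143$. Jensen's inequality then yields $\langle1/B\rangle\ge286/2835$ in the limit $k_0R\to0$. At sufficiently fine resolution, a small sphere thus has $\delta I/I>0.22$ for all large $N$.

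\section{Typical Width of the Eigenmodes}
\label{typical}

We now bound the number $n(s)$ of modes with $\gamma_k>s\Omega/N$. Such modes create a background that is smooth on the scale $s\Omega/N$. Any interval of this length is likely to contain a gap in the bare frequencies, and we show that the gap is dark. The background must then be weak throughout the interval.

\subsection{Emission inside a gap}

Call $\omega_c$ a gap center if no $\omega_j$ lies within a distance $y=\nu/\bar I$ of it. For $|\omega_c|<1-y$ this has probability $(1-y)^N\to e^{-2\nu/\pi}$. Let $I^{\rm av}(\omega_c)$ be the average of $I(\omega)$ over $|\omega-\omega_c|<y/2$.

Given the gap, the frequencies remain independent and are uniform on the rest of the band. For $\omega$ in the averaging interval, $|\omega_i-\omega|\ge y/2$, so that $1\le5(\omega_i-\omega)^2/[(\omega_i-\omega)^2+y^2]$. Moreover, for real $\omega$,
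\[
\int_{-\infty}^\infty d\omega_i\,\frac{(\omega_i-\omega)^2}{(\omega_i-\omega)^2+y^2}\,I_i(\omega)=\pi\psi_y(\sigma_i(\omega)).
\]
The conditional average of $I_i(\omega)$ over $\omega_i$ is thus at most $C\psi_y(\sigma_i(\omega))$. By the Poisson formula for nonnegative harmonic functions, the mean of this quantity over the interval is at most $C\psi_y(\sigma_i(\omega_c-iy))$.

It remains to remove the conditioning. The conditioned frequencies can be generated from unconditioned ones by the monotone map that compresses the band by the factor $1-y$ and opens the gap. This map shifts each $\omega_j$ by an amount $\Delta_j$ with $|\Delta_j|\le2y$. Replace $\zeta_j$ by $\zeta_j+t\Delta_j$ in Eq.~(\ref{self}), with complex $t$. Then $\psi_y(\sigma_i)$ is positive and harmonic in the strip $|{\rm Im}\,t|<1/2$. By Harnack's inequality, its values at $t=1$ and $t=0$ differ by at most an absolute factor. Hence
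\begin{equation}
{\sf E}\left[I^{\rm av}(\omega_c)\,|\,{\rm gap}\right]\le C\sum_i{\sf E}\,\psi_y(\sigma_i(\omega_c-iy)).
\label{gap}
\end{equation}
By Eqs.~(\ref{key}) and (\ref{Bav}), the integral of the right side over the band is at most $CN[\nu^{-1/3}+o(1)]$.

\subsection{Number of broad modes}

Fix a large $s$ and choose $\nu=(\pi/4)\ln s$. The gap probability then tends to $s^{-1/2}$, and $y=\ln s/2N$. Divide the band into equal blocks of length $\ell$, with $s/2N\le\ell\le s/N$. In a given block, consider the points at least $y$ away from its ends, and let $Z$ be the measure of the gap centers among them. Gap events at points more than $2y$ apart are negatively correlated, since $(1-2y)^N\le(1-y)^{2N}$. Therefore ${\rm var}\,Z\le4y\,{\sf E}Z$, and
\begin{equation}
{\rm Prob}(Z<{\sf E}Z/2)\le16y/{\sf E}Z\le Cs^{-1/2}\ln s.
\label{bad}
\end{equation}

Let $I_>$ be the part of $I$ due to the modes with $\gamma_k>s/N$. Each of their Lorentzians varies by less than a factor of 3 within a block. If $Z\ge{\sf E}Z/2$, it follows that
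\[
\int_{\rm block}I_>\,d\omega\le\frac{6\ell}{{\sf E}Z}\int_{\rm gap\ centers}I^{\rm av}(\omega_c)\,d\omega_c .
\]
On averaging, the gap probability cancels between the integral and ${\sf E}Z$. By Eq.~(\ref{gap}), all such blocks together contribute at most $CN[\nu^{-1/3}+o(1)]$.

If $Z<{\sf E}Z/2$, we use $I_>\le2I_{s/N}$, where $I_{s/N}$ is the spectrum (\ref{Iy}) at resolution $s/N$. By the Cauchy--Schwarz inequality and Eqs.~(\ref{second}) and (\ref{bad}), these blocks contribute at most $CNs^{-1/4}(\ln s)^{1/2}$.

Finally, the total area under $I$ is $\pi N$, so by Eq.~(\ref{first}) the mean area outside the band is $o(N)$. The area under $I_>$ is $\pi n(s)$. We conclude that, for all $s\ge2$,
\begin{equation}
\limsup_{N\to\infty}\frac{{\sf E}\,n(s)}{N}\le\frac{C}{(\ln s)^{1/3}},
\label{typ}
\end{equation}
uniformly in $\Omega\tau$. (For bounded $s$ this holds trivially.) Thus any prescribed fraction of the modes short of all, say 99\%, have widths below a constant times $\Omega/N$. In Eq.~(\ref{old}), by contrast, the typical width grows without limit on this scale.

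\section{Mean Width of the Eigenmodes}
\label{mean}

\subsection{General solution}

Put $\eta=N^{-1/4}$ and define $\Phi=\Omega^{-1}\sum_{\gamma_k\le\eta\Omega}\gamma_k$. We shall see that only $O(\Lambda)$ modes are left out, so that $(\Omega/N)\Phi$ is the mean subradiant width. The sum of all widths is ${\rm Tr}\,\Gamma$. It is therefore enough to find the sum over the broad modes, which we do by comparison with an effective medium.

Let $\Gamma_a$ be the eigenvalues of $\Gamma$, and put $D=\Gamma(1+\Gamma)^{-1}$. We fix coordinates $x_j$ for which Eq.~(\ref{sample}) holds with $c_j=1$. The nonzero eigenvalues of $\Gamma$ and $\hat g_1$ coincide, and $D_{ii}=w_i^\dagger(1+\hat g_1)^{-1}w_i$. By the minimax principle and Eq.~(\ref{lev}),
\begin{equation}
|\Gamma_a-g_a|\le N^{-1/3}(g_a+s_0),\qquad D_{ii}\le C\Lambda/N.
\label{close}
\end{equation}
It follows that $q\equiv\sum_iD_{ii}^2\le C\Lambda^2/N$ and $M\equiv1+\#\{a:\Gamma_a>2/\pi\}\le C\Lambda$.

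For ${\rm Im}\,z>0$ the average of $1/(\omega_i-z)$ is
\begin{equation}
m(z)=\frac12\ln\frac{z-1}{z+1}=\frac{i\pi}2-{\rm artanh}\,z .
\end{equation}
This function maps the upper half-plane one-to-one onto the strip $0<{\rm Im}\,m<\pi/2$. Hence $1+i\Gamma_am(z)$ has a zero only if $\Gamma_a>2/\pi$. The zero lies at $z=i\gamma_a^0$, with $\gamma_a^0=\cot(1/\Gamma_a)$, and is the usual superradiant root of the one-channel problem \cite{sz,jung}.

Let $\xi$ be the diagonal matrix with entries $1/(\omega_i-z)-m$. Then
\begin{equation}
Q(z)\equiv\frac{\det({\cal H}-z)}{\prod_i(\omega_i-z)\prod_a(1+i\Gamma_am)}=\det(1+UX),
\end{equation}
where $X=D^{1/2}\xi D^{1/2}$ and $U=i(1+\Gamma)(1+i\Gamma m)^{-1}$. Note that $Q=1+O(z^{-2})$ at infinity. Choose $\eta'\in[\eta/2,\eta]$ at a distance of at least $\eta/4M$ from all the $\gamma_a^0$. We estimate $U$ and $X$ on the line $z=\omega+i\eta'$.

The eigenvalues of $U$ are $U_a=i(1+\Gamma_a)/(1+i\Gamma_am)$. The modulus of the denominator is at least $\Gamma_a|{\rm Re}\,m|$ and at least $|{\rm Re}\,m|/|m|$. Since $|{\rm Re}\,m|\ge|\omega|/(1+|z|^2)$, we get $|U_a|\le C(1+\omega^2)/|\omega|$. For $|\omega|<\eta$ we write instead
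\[
|U_a|=\frac{1+1/\Gamma_a}{|i\theta_a-{\rm artanh}\,z|},\qquad\theta_a=\frac\pi2-\frac1{\Gamma_a}.
\]
If $|\theta_a|\ge1$, this is bounded by a constant. If $|\theta_a|<1$, we use the fact that $\tanh$ has a bounded derivative in the unit disk, which gives $|U_a|\le C/|z-i\cot(1/\Gamma_a)|\le CM/\eta$. Altogether,
\begin{equation}
\|U\|\le K(\omega)\equiv CM\,\frac{1+\omega^2}{|\omega|+\eta}.
\end{equation}

The entries of $\xi$ are independent and have zero mean. Their second moment is at most $\pi/(2\,{\rm Im}\,z)$, and is $O(|z|^{-4})$ for $|z|>2$. Thus, for ${\rm Im}\,z\ge\eta/4$,
\begin{equation}
{\sf E}\|X(z)\|_2^2=q\,{\sf E}|\xi_{11}|^2\le\frac{Cq}{\eta(1+|z|)^4}.
\label{Xvar}
\end{equation}
Let $S$ be the integral of $K^2({\rm Re}\,z)\|X(z)\|_2^2$ over the strip $|{\rm Im}\,z-\eta'|<\eta/4$. By Eq.~(\ref{Xvar}), ${\sf E}S\le CqM^2/\eta=o(\eta^2)$. The function $\|X\|_2^2$ is subharmonic, and $K$ changes by a bounded factor over a distance $\eta$. On the line we therefore have $\|UX\|_2^2\le CS/\eta^2$ and $\int\|UX\|_2^2\,d\omega\le CS/\eta$. With probability $1-o(1)$, then,
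\begin{equation}
\sup_\omega\|UX\|_2\le\frac12,\qquad\int\|UX\|_2^2\,d\omega\le\eta .
\label{small}
\end{equation}

The first inequality implies that $Q$ does not wind around zero along the line. The number of modes with $\gamma_k>\eta'$ thus equals the number of roots with $\gamma_a^0>\eta'$, and is less than $M$. Jensen's formula for the half-plane now reads
\begin{equation}
\sum_{\gamma_k>\eta'}\gamma_k-\sum_{\gamma_a^0>\eta'}\gamma_a^0=\frac1{2\pi}\int\ln|Q(\omega+i\eta')|\,d\omega .
\label{jensen}
\end{equation}
By Eq.~(\ref{small}), $|\ln Q-{\rm Tr}\,UX|\le\|UX\|_2^2$, and the integral of this remainder is at most $\eta$.

The linear term is evaluated by residues. In the eigenbasis of $\Gamma$ it is $\sum_a\xi_{aa}/(m-i/\Gamma_a)$, so that
\[
\int{\rm Tr}\,UX\,d\omega=2\pi i\sum_{\gamma_a^0>\eta'}\frac{\xi_{aa}(i\gamma_a^0)}{m'(i\gamma_a^0)} .
\]
Here $|m'(i\gamma)|=1/(1+\gamma^2)$. Also $|\xi_{aa}|\le3\|X\|_2$, because the corresponding eigenvalue of $D$ exceeds $1/3$. By Eq.~(\ref{Xvar}), the mean modulus of the sum is at most $CM(q/\eta)^{1/2}=o(M\eta)$. The right side of Eq.~(\ref{jensen}) is therefore $O(M\eta)$ with probability $1-o(1)$.

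We subtract Eq.~(\ref{jensen}) from $\sum_k\gamma_k=\sum_a\Gamma_a$. The modes with $\eta'<\gamma_k\le\eta$, and the roots with $\gamma_a^0\le\eta'$, contribute only $O(M\eta)$. This leaves $\Phi=\sum_ah(\Gamma_a)+O(M\eta)$, where
\begin{equation}
h(g)=\begin{cases}g,&g\le2/\pi,\\ g-\cot(1/g),&g>2/\pi.\end{cases}
\label{h}
\end{equation}
Finally, $|h'(g)|\le C/(1+g)^2$. By Eqs.~(\ref{close}) and (\ref{lev}), replacing $\Gamma_a$ by $g_a$ for $a\le N$ costs $O(\Lambda N^{-1/3})$, and the terms with $a>N$ add $O(\Lambda s_0)$. With probability $1-o(1)$ we thus obtain
\begin{equation}
\Phi=\sum_ah\left(\frac{N\mu_a}{\Omega\tau}\right)+O\left(N^{-1/4}\ln^6N\right).
\label{Phi}
\end{equation}
The contribution of a channel grows linearly until the channel becomes superradiant at $g=2/\pi$, and then falls off as $1/3g$. These two limits agree with the few-channel result of Ref.~\cite{gorin}. Equation (\ref{Phi}) also holds at the transition points.

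\subsection{Spherical sample}

Consider isotropic dipoles in a sphere, and put $\varepsilon=k_0R$. By symmetry, the channels are the magnetic and electric multipoles, with amplitudes proportional to the vector spherical harmonics ${\bf X}_{lm}$ and $\hat{\bf k}\times{\bf X}_{lm}$, $l\ge1$. The former has orbital momentum $l$. The latter has orbital momenta $l-1$ and $l+1$, with weights $(l+1)/(2l+1)$ and $l/(2l+1)$. Equation (\ref{field}) and $\mu=\langle|{\bf E}_u|^2\rangle/3$ then give
\begin{equation}
\mu_l^{\rm M}=\frac{J_l}2,\qquad\mu_l^{\rm E}=\frac{(l+1)J_{l-1}+lJ_{l+1}}{2(2l+1)},
\end{equation}
each with multiplicity $2l+1$. For $\varepsilon^2\ll l+1$ we have $J_l\simeq3\varepsilon^{2l}/\{(2l+3)[(2l+1)!!]^2\}$.

For a small sphere the channels fall into well-separated groups. Three have $\mu\simeq1/3$. Next come three with $\mu\simeq\varepsilon^2/30$ and five with $\mu\simeq\varepsilon^2/50$. The following twelve have total weight $3\varepsilon^4/350$. Fixing the numerical factor in $\kappa$ by $\kappa=\Omega\tau/N\varepsilon^2$, we find from Eq.~(\ref{Phi})
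\begin{equation}
\Phi\simeq\begin{cases}
3\kappa\varepsilon^2,&\varepsilon^{-1}\ll\kappa\ll\varepsilon^{-2},\\
1/(5\kappa),&1\ll\kappa\ll\varepsilon^{-1},\\
340\,\kappa/3,&\varepsilon\ll\kappa\ll1,\\
3\varepsilon^2/(350\,\kappa),&\varepsilon^2\ll\kappa\ll\varepsilon.
\end{cases}
\label{table}
\end{equation}
The first two lines confirm the corresponding estimates of Ref.~\cite{srv} and supply their coefficients. The third shows that at small $\kappa$ the peaks {\em narrow again}, because the second group of channels has become superradiant. The cycle then repeats with each further group.

Now fix $\Omega\tau$ and any $\varepsilon$, and let $N\to\infty$. Put $\chi_l=NJ_l/\Omega\tau$, so that $\chi_{l+1}/\chi_l\simeq(\varepsilon/2l)^2$ at large $l$. Define $l$ by $\chi_l\ge1>\chi_{l+1}$, which gives $l\simeq\ln N/(2\ln\ln N)$. The $l$th group consists of $2l+1$ channels with $g=\chi_l/2$ and $2l+3$ channels with $g\simeq\chi_l/4$. All groups other than $l$ and $l+1$ contribute $O(1/l)$. Hence
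\begin{equation}
\Phi=2l\,[1+o(1)]\left[\tilde h(\chi_l)+\tilde h(\chi_{l+1})\right]+O(1/l),\qquad\tilde h(\chi)=h(\chi/2)+h(\chi/4).
\end{equation}

At most one of the two terms in the bracket is of order unity. The function $\tilde h$ is convex between its kinks at $\chi=4/\pi$ and $8/\pi$, where it equals $3/\pi$ and $6/\pi-1$, and it is monotone outside them. Its maximum is therefore $3/\pi$. The minima of $\Phi$ occur for $\chi_l\gg1\gg\chi_{l+1}$, where the bracket is $2/\chi_l+3\chi_l\varepsilon^2/16l^2$. It follows that the sum in Eq.~(\ref{Phi}) obeys
\begin{equation}
\liminf_{N\to\infty}\Phi=\sqrt6\,k_0R,\qquad\limsup_{N\to\infty}\frac{\ln\ln N}{\ln N}\,\Phi=\frac3\pi .
\label{limits}
\end{equation}
The slow growth of the maxima is consistent with Eq.~(\ref{typ}): at the maxima, the mean is carried by a vanishing fraction of the modes.

\section{Dipole-Dipole Interactions}
\label{dipole}

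The derivations above require $\beta=0$. A weaker bound on the widths holds for every $\beta$ and for {\em every} choice of frequencies, orientations, and positions in the sample.

Let the Hermitian part $H$ of ${\cal H}$ have its spectrum in $[-W,W]$, so that $|\omega_k'|\le W$. For real $\omega>W$ we have $\det(\omega-{\cal H})=\det(\omega-H)\prod_a(1-iK_a)$, where the $K_a$ are the eigenvalues of $(\omega-H)^{-1/2}\Gamma(\omega-H)^{-1/2}$. The phases of both sides are continuous in $\omega$ and vanish at infinity. Hence
\begin{equation}
\sum_k\arctan\frac{\gamma_k}{\omega-\omega_k'}=\sum_a\arctan K_a .
\end{equation}
At $\omega=2W$, the minimax principle gives $K_a\le\Gamma_a/W$.

Now truncate the plane wave in $w(x)$ at order $l=\lceil\ln N\rceil$, as in Sec.~\ref{channels}. The truncated vectors span a space of dimension at most $3(l+1)^2$. The $\Gamma_a$ beyond the $3(l+1)^2$ largest therefore add up to at most $N\delta_l^2/\tau$. For $W\tau\ge N^{-p}$ and large $N$ we obtain
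\begin{equation}
\sum_k\arctan\frac{\gamma_k}{3W}\le C\ln^2N .
\label{det}
\end{equation}
At most $C\ln^2N$ modes are wider than $W$, and the mean width of the others is at most $C(W/N)\ln^2N$.

Thus no coherent interaction can make the ratio of the mean subradiant width to $W/N$ grow as a power of $N$. With $\beta=0$ and $W=\Omega$, Eq.~(\ref{det}) also excludes the law $\Phi\sim\kappa^{-1/2}$ proposed in Ref.~\cite{srv} for a planar sample. For closely spaced point dipoles, however, $W$ can greatly exceed $\Omega$. We have not extended Eqs.~(\ref{amp}), (\ref{typ}), and (\ref{Phi}) to that case.

\section{Conclusions}
\label{concl}

With purely radiative coupling, the mesoscopic structure in the emission of a fixed convex sample survives at arbitrarily large $N$. In terms of the resolution $\nu=\pi Ny/2\Omega$ and the geometric function $B$, we have proved that, as $N\to\infty$,
\begin{align}
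&\frac12\left\langle\frac1{\nu+B}\right\rangle-o(1)\le\left(\frac{\delta I}I\right)^2\le\frac1{2\nu}+o(1),&&\mbox{amplitude},\nonumber\\
&\frac{{\sf E}\,\#\{k:\gamma_k>s\Omega/N\}}N\le\frac C{(\ln s)^{1/3}}+o(1),&&\mbox{typical width},\nonumber\\
&\Phi=\sum_ah\left(\frac{N\mu_a}{\Omega\tau}\right)+o(1)\quad\mbox{in probability},&&\mbox{mean width}.
\end{align}
These results replace both laws in Eq.~(\ref{old}). The cell argument behind those laws lets different parts of the sample radiate independently. In fact all parts radiate into the same free fields, and Eq.~(\ref{Bbound}) limits how strongly such a field can single out an interior point. Raising $N$ at fixed disorder drives one group of multipoles after another through a superradiant transition, and the subradiant peaks narrow after each of them.

Two questions remain open. We do not expect the logarithmic tail in Eq.~(\ref{typ}) to be optimal, and the full distribution of the widths is unknown. It is also unknown whether the lower bound on the amplitude persists when the dipole--dipole interactions dominate the spread of frequencies.

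\end{document}
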